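\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\re}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oN}{\overline{N}}

\begin{document}
\title{An elementary proof of the characterization of max-martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ob\l\'oj's theorem: every right-continuous local martingale which is a Borel function of a continuous local martingale and its running maximum is an Az\'ema--Yor martingale. The argument rests on optional stopping for bounded and for nonnegative local martingales. It needs no time change, Markov property, martingale representation or excursion theory, and it works in any filtration.
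\end{abstract}

\section{Introduction}

Az\'ema and Yor \cite{AY} solved the Skorokhod embedding problem with the local martingales $F(\oN_t)-F'(\oN_t)(\oN_t-N_t)$, where $N$ is a continuous local martingale and $\oN$ is its running maximum. Ob\l\'oj and Yor \cite{OY} showed that $F'$ may be any locally integrable function. They conjectured that there are no other \emph{max-martingales}, that is, local martingales of the form $H(N_t,\oN_t)$. For smooth $H$ this is a consequence of It\^o's formula (see \cite{OY}, and Saporito \cite{S} for a treatment by functional It\^o calculus). For the simple random walk, Fujita, Yagishita and Yoshida \cite{FYY} obtain the analogous statement from two difference equations.

The conjecture was proved for Borel $H$ by Ob\l\'oj \cite{O}, and we know of no other proof in that generality. His argument reduces to Brownian motion and uses the Poisson point process of excursions to get continuity of $H(\cdot,y)$. It then applies martingale representation and Motoo's theorem on additive functionals, and disintegrates the local martingale property with respect to the value of the maximum. Section~4 of \cite{O} (arXiv version) points out that optional stopping at exit times could replace part of this work, if one could justify it. The obstacle is that $H$ need not be locally bounded.

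We get around this obstacle by stopping only on ground which the path has already covered. At any time $r$, the pair $(N,\oN)$ has swept a horizontal segment, running from the current maximum to the lowest point of the current excursion. Until $N$ next reaches an end of this segment, $H(N,\oN)$ can only repeat its earlier values. So it has a bound which is known at time $r$, and optional stopping is legitimate. This makes $H$ affine in its first variable along each excursion, and two more stopping arguments identify the slope.

The statements are in Section~\ref{sec:main} and the proofs in Section~\ref{sec:proofs}. Section~\ref{sec:closing} compares the argument with the earlier ones.

\section{Main results}\label{sec:main}

We fix a complete, right-continuous filtration $(\F_t)$ and a continuous $(\F_t)$-local martingale $N$ with $N_0=0$ and $\langle N\rangle_\infty=\infty$ a.s. All martingale properties refer to $(\F_t)$. Taking the natural filtration of $N$ gives the setting of \cite{O}. We write $\oN_t=\sup_{s\le t}N_s$ and, for any process $X$, $X^*_t=\sup_{s\le t}|X_s|$. Since $N$ is a.s.\ unbounded in both directions, the hitting times $T_y=\inf\{t:N_t=y\}$ are finite, and $T_y\to\infty$ as $y\to\infty$.

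A function $f:\re_+\to\re$ is called \emph{locally integrable} if it is Borel and integrable on every $[0,b]$. Its primitive vanishing at $0$ is denoted by the corresponding capital letter, and we put
\[
M^f_t=F(\oN_t)-f(\oN_t)(\oN_t-N_t).
\]

\begin{theo}\label{thm:main}
Let $\mathbf D=\{(x,y)\in\re^2:y\ge x\vee0\}$ and let $H:\mathbf D\to\re$ be Borel. The process $H(N,\oN)$ is a right-continuous local martingale if and only if, for some locally integrable $f$,
\begin{equation}\label{eq:form}
H(N_t,\oN_t)=H(0,0)+M^f_t\qquad\text{a.s., for all }t\ge0.
\end{equation}
For every locally integrable $f$, the following integral is well defined and
\begin{equation}\label{eq:int}
M^f_t=\int_0^tf(\oN_s)\,dN_s\qquad\text{a.s., for all }t\ge0.
\end{equation}
If $f\ge0$ and $F(\infty)<\infty$, then $M^f_t\to F(\infty)$ a.s.\ as $t\to\infty$. If in addition $N$ is a martingale, so is $M^f$.
\end{theo}

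This contains Theorem~1 of \cite{O}. The last assertion, which is attributed there to Roynette, Vallois and Yor \cite{RVY}, is stated in \cite{O} under the further assumption $\e N^*_t<\infty$. We do not need that assumption.

Because the filtration is arbitrary, the version of the theorem for the local time $L$ of $N$ at zero \cite[Theorem~2]{O} is a special case.

\begin{coro}\label{cor:local}
Let $H:\re_+^2\to\re$ be Borel. The process $H(|N|,L)$ is a right-continuous local martingale if and only if, for some locally integrable $g$, a.s.\ for all $t\ge0$,
\[
H(|N_t|,L_t)-H(0,0)=G(L_t)-g(L_t)|N_t|=-\int_0^tg(L_s)\operatorname{sgn}(N_s)\,dN_s .
\]
\end{coro}

We also recover the description of the function $H$ itself \cite[Proposition~4]{O}.

\begin{prop}\label{prop:H}
Let $H:\mathbf D\to\re$ be Borel and $f$ locally integrable. Then \eqref{eq:form} holds if and only if the equality
\begin{equation}\label{eq:H}
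H(x,y)=H(0,0)+F(y)-f(y)(y-x)
\end{equation}
holds whenever $x=y\ge0$ and, for almost every $y\ge0$, holds for all $x\le y$.
\end{prop}

\section{Proofs}\label{sec:proofs}

Besides the monotone class theorem and the exponential local martingale, the proof of Theorem~\ref{thm:main} uses three textbook facts (see \cite[Chapters~II and~IV]{RY}, and \cite[Chapter~17]{K} for the third). In the first two, $X$ is a right-continuous local martingale with $X_0$ constant.
\begin{itemize}
\item[(A)] $X^*_t<\infty$ a.s.\ for all $t$. If $X$ is bounded, then $\e[X_\rho\mid\F_r]=X_r$ for every $r\ge0$ and every finite stopping time $\rho\ge r$. If $|X|$ is dominated by a right-continuous martingale, then $X$ is a martingale.
\item[(B)] If $X\ge0$, then $X$ is a supermartingale, it converges a.s., and $\e X_\rho\le X_0$ for every finite stopping time $\rho$.
\item[(C)] Let $\phi^n$ and $\psi$ be predictable, with $\phi^n\to\phi$ pointwise, $|\phi^n|\le\psi$, and $\int_0^t\psi^2\,d\langle N\rangle<\infty$ a.s.\ for all $t$. Then $\int\phi^n\,dN\to\int\phi\,dN$ in probability, uniformly on compact intervals.
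\end{itemize}

We first deduce the two complements from Theorem~\ref{thm:main}. They play no part in its proof.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Tanaka's formula and Skorokhod's lemma \cite[Chapter~VI]{RY}, $L-|N|=-\int\operatorname{sgn}(N)\,dN$ is a continuous local martingale with bracket $\langle N\rangle$ and running maximum $L$. Apply Theorem~\ref{thm:main} to it and to the function $(x,y)\mapsto H(y-x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Suppose that \eqref{eq:H} fails only off the diagonal and at levels $y$ in a Borel null set $A$. The nonnegative local martingale $-M^{\one_A}=\one_A(\oN)(\oN-N)$ starts from $0$, so it vanishes by (B). Thus $\oN_t\in A$ only when $N_t=\oN_t$, and \eqref{eq:form} follows.

Conversely, \eqref{eq:form} at $t=T_y$ gives \eqref{eq:H} for $x=y$. For $n\ge1$, let $E_n$ be the set of $y$ for which \eqref{eq:H} fails at some $x\in[-n,y]$. It is a projection of a Borel set, hence Lebesgue measurable. Put $\xi=\oN_{T_{-n}}$. The pair $(N,\oN)$ visits all of $[-n,\xi]\times\{\xi\}$, so $\xi\notin E_n$ a.s. As $\p(\xi\ge y)=n/(n+y)$, the law of $\xi$ has a positive density on $\re_+$. So each $E_n$ is null.
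\end{proof}

We now prove Theorem~\ref{thm:main}. Part~1 establishes \eqref{eq:int}, and with it the ``if'' statement. Part~2 treats the converse and the last two assertions.

\medskip\noindent\textbf{Part 1.}
We follow the plan of \cite{OY}, with an exponential martingale in place of the stable subordinator used there. Call a locally integrable $f$ \emph{good} if the integral in \eqref{eq:int} is well defined and \eqref{eq:int} holds. Good functions form a vector space, which has the following closure property.
\begin{itemize}
\item[$(*)$] Let $f_n$ be good, $f_n\to f$ pointwise and $|f_n|\le h$, where $h$ is locally integrable and $\int_0^th(\oN_s)^2d\langle N\rangle_s<\infty$ a.s.\ for all $t$. Then $f$ is good.
\end{itemize}
Indeed, $M^{f_n}_t\to M^f_t$ for every $t$ and every path, while by (C) a subsequence of the integrals converges a.s., uniformly on compact intervals.

For $a\ge0$ and $f=\one_{[a,\infty)}$, both sides of \eqref{eq:int} equal $N_t-N_{t\wedge T_a}$. By $(*)$ and the monotone class theorem, all bounded Borel functions are good.

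Now let $f$ be locally integrable, fix $b,\lambda>0$, and put $k=|f|\wedge n$. We have $M^k\le K(b)$ on $[0,T_b]$, with equality at $T_b$. So the local martingale $\exp(\lambda M^k-\frac{\lambda^2}{2}\langle M^k\rangle)$ is bounded on $[0,T_b]$, and (A) gives
\[
\e\exp\Big(-\frac{\lambda^2}{2}\int_0^{T_b}k(\oN_s)^2\,d\langle N\rangle_s\Big)=e^{-\lambda K(b)}\ge\exp\Big(-\lambda\int_0^b|f(y)|\,dy\Big).
\]
Letting $n\to\infty$ and then $\lambda\to0$, we find $\int_0^{T_b}f(\oN_s)^2d\langle N\rangle_s<\infty$ a.s. Hence $(*)$ applies with $f_n=f\one_{\{|f|\le n\}}$ and $h=|f|$, and $f$ is good.

\medskip\noindent\textbf{Part 2.}
Assume that $Y=H(N,\oN)$ is a right-continuous local martingale. Define a Borel function $f$ on $\re_+$ by
\[
f(y)=\lim_{n\to\infty}n\big(H(y,y)-H(y-\tfrac1n,y)\big)
\]
where this limit exists and is finite, and $f(y)=0$ elsewhere. The steps are as follows.
\begin{enumerate}
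\item Optional stopping on a segment already swept.
\item $H$ is affine, with slope $f$, along each excursion.
\item $f$ is locally integrable.
\item $H(y,y)=H(0,0)+F(y)$.
\item Convergence and the martingale property.
\end{enumerate}

\noindent\textbf{Step 1.}
Fix a rational $r\ge0$ and put
\[
m_r=\min\{N_s:s\le r,\ \oN_s=\oN_r\},\qquad
\rho=\inf\{t\ge r:N_t\in\{m_r,\oN_r\}\}.
\]
The variable $m_r$ is $\F_r$-measurable, since it is also the infimum over rational $s$, and $\rho$ is a finite stopping time.

By continuity, $(N,\oN)$ has visited every point of the segment $[m_r,\oN_r]\times\{\oN_r\}$ by time $r$. During $[r,\rho]$ it stays in this segment. Therefore
\[
|Y_t|\le Y^*_r\quad\text{and}\quad|N_t|\le N^*_r\qquad\text{for }t\in[r,\rho].
\]
So, for $c>0$ and $A=\{Y^*_r+N^*_r\le c\}\in\F_r$, the local martingales $\one_A(Y_{t\wedge\rho}-Y_{t\wedge r})$ and $\one_A(N_{t\wedge\rho}-N_{t\wedge r})$ are bounded. Apply (A) to both and let $c\to\infty$. With $p=\p(N_\rho=m_r\mid\F_r)$ we get, a.s.,
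\begin{equation}\label{eq:chord}
N_r=p\,m_r+(1-p)\oN_r,\qquad Y_r=p\,H(m_r,\oN_r)+(1-p)H(\oN_r,\oN_r).
\end{equation}

\noindent\textbf{Step 2.}
We claim that a.s., for all $t\ge0$,
\begin{equation}\label{eq:affine}
Y_t=H(\oN_t,\oN_t)-f(\oN_t)(\oN_t-N_t).
\end{equation}
Fix a path for which \eqref{eq:chord} holds at all rational $r$, and a time $t$. There is nothing to prove if $N_t=\oN_t$, so suppose that $N_t<y=\oN_t$. The set $\{s:\oN_s=y\}$ is a compact interval $[T_y,v]$, and $N_v=y$. Let $m$ be the minimum of $N$ on this interval, attained at a time $u$. Then $m\le N_t<y$ and $u<v$. Let $\ell$ be the affine function which agrees with $H(\cdot,y)$ at $m$ and at $y$.

For rational $r\in[u,v)$ we have $m_r=m$ and $\oN_r=y$, so \eqref{eq:chord} says that
\[
H(N_r,y)=Y_r=\ell(N_r).
\]
Since $Y$ is right-continuous, this holds for all $r\in[u,v)$. But during $[u,v)$ the path of $N$ takes every value in $[m,y)$. Hence $H(\cdot,y)=\ell$ on all of $[m,y]$. In particular $\ell$ has slope $f(y)$ and $Y_t=\ell(N_t)$, which is \eqref{eq:affine}.

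\smallskip\noindent\textbf{Step 3.}
Fix $b>0$. Since $H(y,y)=Y_{T_y}$, we have
\begin{equation}\label{eq:diag}
|H(y,y)|\le Y^*_{T_b}<\infty\qquad\text{for all }y\in[0,b],\ \text{a.s.}
\end{equation}
By \eqref{eq:affine} it follows that $|f(\oN_t)|(\oN_t-N_t)\le2Y^*_{T_b}$ for $t\le T_b$. Choose $c>0$ so that the event $E=\{2Y^*_{T_b}<c\}$ has positive probability. Put $k=|f|\wedge n$ and $\sigma=\inf\{t:M^k_t=-c\}$. On $E$ we have $M^k>-c$ throughout $[0,T_b]$, so $M^k_{T_b\wedge\sigma}=K(b)$. By Part~1, $c+M^k_{t\wedge\sigma}$ is a nonnegative continuous local martingale, and (B) yields
\[
c\ \ge\ \e\big[c+M^k_{T_b\wedge\sigma}\big]\ \ge\ \p(E)\int_0^b(|f(y)|\wedge n)\,dy.
\]
Letting $n\to\infty$ shows that $f$ is integrable on $[0,b]$.

\smallskip\noindent\textbf{Step 4.}
Put $\Psi(y)=H(y,y)-F(y)$. By \eqref{eq:affine} and Part~1, $\Psi(\oN)=Y-M^f$ is a right-continuous local martingale. The deterministic function $\Psi$ is bounded on $[0,b]$, by \eqref{eq:diag} for any one path. So $\Psi(\oN)$ is bounded on $[0,T_b]$, and (A) gives
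\[
\Psi(b)=\e\,\Psi(\oN_{T_b})=\Psi(0)=H(0,0).
\]
As $b$ is arbitrary, $Y-M^f=H(0,0)$. This is \eqref{eq:form}.

\smallskip\noindent\textbf{Step 5.}
Here we argue essentially as in \cite{O}. Let $f\ge0$ be any integrable function, and put
\[
X^f_t=F(\infty)-M^f_t=\int_{\oN_t}^\infty f(y)\,dy+f(\oN_t)(\oN_t-N_t).
\]
This nonnegative local martingale converges a.s.\ by (B). Its limit is $0$ because $X^f_{T_n}=\int_n^\infty f(y)\,dy\to0$.

Suppose that $N$ is a martingale and let $f_n=(f\wedge n)\one_{[0,n)}$. Then
\[
0\le X^{f_n}_t\le F(\infty)+n(n-N_{t\wedge T_n}),
\]
so $X^{f_n}$ is a martingale by (A). Since $X^{f_n}_t$ increases to $X^f_t$, we get $\e X^f_t=\lim_nF_n(\infty)=F(\infty)$ for all $t$. A supermartingale with constant expectation is a martingale, and Theorem~\ref{thm:main} is proved.\qed

\section{Closing remarks}\label{sec:closing}

The outline of Part~2, namely to show that $H(\cdot,y)$ is affine and then to identify its slope, is shared with \cite{O}, with the smooth case in \cite{OY} and with the discrete case in \cite{FYY}. Obtaining an affine function by stopping at the ends of an interval is the classical scale function argument, which is also Lemma~5 of \cite{O}. There it is applied once $H(\cdot,y)$ is known to be continuous and the local martingale property has been transferred to almost every fixed level $y$.

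Steps~1 and~2 make both preparations unnecessary. The past of the process supplies the bound for optional stopping, so no regularity of $H$ is needed in advance. The level stays random throughout, so nothing has to be disintegrated. Finally, the slope $f$ is read directly from $H$, and Steps~3 and~4 compare $Y$ with $M^f$ without first writing $Y$ as a stochastic integral. This is why martingale representation and Motoo's theorem drop out, and with them the reduction to Brownian motion.

\end{document}
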